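# First-order rigidity of graph products with arbitrary vertex groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casals-Ruiz, Kazachkov and de la Nuez González showed that the elementary theory of a graph product determines the core of its graph and the corresponding vertex groups, provided every vertex group satisfies a simple non-generic almost positive sentence. We show that no such condition is needed at undominated vertices. At dominated vertices we replace it by a weaker condition, which is equivalent to existential definability in free products. We also allow infinite graphs of finite clique number.

## 1. Introduction

Throughout, $\Gamma$ is a simplicial graph with vertex set $V$, possibly infinite, and $G$ is the graph product of nontrivial groups $G_v$, $v\in V$. For $\Lambda\subseteq V$, put $G_\Lambda=\langle G_v:v\in\Lambda\rangle$, and let $\operatorname{lk}\Lambda$ be the set of vertices adjacent to every vertex of $\Lambda$. Put $\operatorname{st}v=\{v\}\cup\operatorname{lk}v$.

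- $\Lambda$ is a *join* if it splits into two nonempty parts with all edges between them. It is *irreducible* if it is nonempty and not a join.
- A *cone vertex* of $\Lambda$ is a vertex of $\Lambda$ adjacent to all the others.
- $\Lambda$ is a *module* if every vertex outside $\Lambda$ is adjacent to all or none of $\Lambda$. The graph is *prime* if $|V|\ge3$ and its only module with at least two vertices is $V$.
- A vertex $v$ is *dominated* if $\operatorname{lk}v\subseteq\operatorname{lk}w$ for some $w\ne v$.
- A *dihedral pair* is a pair of non-adjacent vertices whose groups have order 2.

### Known results

Graph products of finite abelian groups were classified up to elementary equivalence in [CKR]. Sela [S2] analysed the theories of free products. To my knowledge, the strongest result on general graph products is that of Casals-Ruiz, Kazachkov and de la Nuez González [CKN, §9 and Theorem 10.1].

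They call a sentence $\exists z\,(\bigwedge_{i=1}^k w_i(z)\ne1\wedge\psi(z))$ *almost positive* if $\psi$ is positive, and *simple* if $k=1$. It is *non-generic* if, whenever $\psi$ has a formal solution modulo a finite system of equations $\Pi(u,z)=1$, some $w_i=1$ follows from $\Pi$. For finite graphs, they prove that the labelled *core*, obtained by deleting certain redundant vertices with $G_v\equiv\mathbb Z$, is interpretable and is an elementary invariant, under either of the following hypotheses.

**(I)** Every $G_v$ satisfies a positive sentence that fails in $F_2$. Every module with at least two vertices has an irreducible join factor that is neither a vertex nor a dihedral pair.

**(II)** Every $G_v$ satisfies a simple non-generic almost positive sentence. No module with at least two vertices has an irreducible join factor that is a vertex or a dihedral pair.

The introduction of [CKN] abbreviates these hypotheses; Remark 1 in §8 shows that the abbreviated form is insufficient. Both exclude, for example, all non-cyclic torsion-free hyperbolic vertex groups.

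For arbitrary vertex groups, isomorphisms of graph products have been studied by Genevois–Martin [GM] and Escalier–Horbez [EH]. Such results do not settle elementary equivalence, because an ultrapower of a graph product is in general not the graph product of the ultrapowers.

### New results

The first theorem makes no assumption on the vertex groups.

**Theorem A.** *Let $G,G'$ be graph products of arbitrary nontrivial groups over finite prime graphs $\Gamma,\Gamma'$. If $G\equiv G'$, there is an isomorphism $f$ between the subgraphs induced on the undominated vertices such that $G_v\equiv G'_{f(v)}$ for every undominated $v$.*

If neither graph has a dominated vertex, this recovers the whole graph and the theories of all vertex groups. Cycles of length at least 5, and asymptotically almost all finite graphs, are prime and have no dominated vertex.

For dominated vertices we use the following notion. Let $\varphi(z,x)$ be an existential formula, with inequations allowed, in tuples of variables $z,x$. A group $A$ is *$\varphi$-visible* if it contains a tuple $c$ such that
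$$A\models\forall x\,\varphi(c,x),\qquad A*H*F(x)\not\models\varphi(c,x)\quad\text{for every group }H.$$
On the right, $x$ is the basis of the free group $F(x)$. We call $A$ *$\Phi$-visible* if this holds for some $\varphi$ in a set $\Phi$, and *visible* if it holds for some $\varphi$.

**Theorem B.**

1. *$A$ is visible if and only if one existential formula with parameters in $A$ defines $A$ in every free product $A*H$.*
2. *For each $\varphi$, being $\varphi$-visible is expressed by a first-order sentence.*
3. *The following groups are visible: groups satisfying any non-generic almost positive sentence, simple or not; groups with a nontrivial mixed identity, including all nontrivial direct products; and all Baumslag–Solitar groups.*

To state the general theorem, fix a sentence $\zeta$ true in $\mathbb Z$ whose models are abelian, have no involutions, and have squares of index 2. Call its models *Z-like*. Call $T\rtimes\mathbb Z/2$ *D-like* if $T$ is Z-like and the action is inversion. Both properties are first-order. Given finitely many vertex groups, we can choose $\zeta$ so that for them the properties mean $\equiv\mathbb Z$ and $\equiv D_\infty$.

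Call $\Lambda\subseteq V$ *wide* if it is finite and irreducible, has at least two vertices, and is not a dihedral pair. The *skeleton*, a variant of the extended core of [CKN], has the following vertices:

- a *solid* vertex with label $G_v$ and support $\{v\}$ for each $v$, unless $G_v$ is D-like, or $G_v$ is Z-like and $v$ is dominated;
- two solid vertices with label $\mathbb Z/2$ and support $\{v\}$ for each $v$ with $G_v$ D-like;
- one *free* vertex for each set of the form $\operatorname{lk}\Lambda$ with $\Lambda$ wide, whose support is any such $\Lambda$.

Vertices with supports $\Lambda,\Lambda'$ are adjacent if $\Lambda'\subseteq\operatorname{lk}\Lambda$. This does not depend on the choice of supports. If no vertex group is Z-like or D-like, the solid vertices form $\Gamma$ itself.

Finally, let $\Lambda\neq V$ be a nonempty module without cone vertices. Its *module groups* are:

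- $G_\Lambda$, unless it is infinite dihedral;
- $B\times G_\Lambda$, whenever $1\ne B\le G_v$, $v\in\operatorname{lk}\Lambda$, and $\Lambda\cup\{v\}$ is a module.

**Theorem C.** *Fix an integer $n$, a finite set $\Phi$ of existential formulas, and any sentence $\theta$. Suppose that $|V|\ge2$, with $V$ possibly infinite, and that:*

- **(H1)** *cliques have at most $n$ vertices, and distinct vertices have distinct stars;*
- **(H2)** *the group of every dominated vertex is $\Phi$-visible;*
- **(H3)** *every vertex group satisfies $\theta$, and no module group does.*

*Then the skeleton is interpretable in $G$ without parameters. Each solid vertex carries a nonempty definable family of quotients of subgroups of $G$, all isomorphic to its label. The formulas depend only on $n,\Phi,\theta,\zeta$.*

*Consequently, elementarily equivalent graph products in this class have elementarily equivalent skeletons. If the graphs are finite, the skeletons are isomorphic by a map preserving free vertices and the theories of the labels.*

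Some condition like (H3) is needed, because collapsing a module to one vertex does not change $G$. In §8 we check that (I) and (II) each imply (H1)–(H3), and that the skeleton determines the core. So Theorem C contains the theorem of [CKN].

**Corollary D.** *Let $G\equiv G'$ be graph products of visible groups over finite graphs with at least two vertices, in which no module is a join. Then their skeletons are isomorphic, with elementarily equivalent labels.*

These results address Questions 11.1, 11.5 and 11.7 of [CKN], on non-simple sentences, more general sentences and infinite graphs. We do not prove the converse, that equal invariants imply elementary equivalence.

## 2. Orthogonality and blocks

We write $C(\cdot)$ for centralizers in $G$ and $Z(\cdot)$ for centres. A conjugate of $G_\Lambda$ is a *parabolic subgroup of type $\Lambda$*. A conjugate of $G_v$ is a *vertex subgroup*. We use these standard facts [AM, §3].

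- Killing the other vertex groups retracts $G$ onto $G_\Lambda$, and $\bigcap G_{\Lambda_i}=G_{\bigcap\Lambda_i}$.
- If $gG_\Lambda g^{-1}\le G_\Delta$, then $\Lambda\subseteq\Delta$ and $gG_\Lambda g^{-1}=hG_\Lambda h^{-1}$ for some $h\in G_\Delta$. In particular, nested parabolic subgroups of the same type are equal.
- The normalizer of $P=gG_\Lambda g^{-1}$ is $P\times P^\perp$, where $P^\perp=gG_{\operatorname{lk}\Lambda}g^{-1}$.
- Two parabolic subgroups intersect in a parabolic subgroup. Hence any subset $S$ of a parabolic subgroup of finite type lies in a smallest parabolic subgroup $P(S)$.

Call $g,h$ *orthogonal*, written $g\perp h$, if $h\in P(g)^\perp$. This relation is symmetric. For $X\subseteq G$, let $X^\perp$ be the subgroup of elements orthogonal to all of $X$. It commutes with $X$, meets $\langle X\rangle$ trivially, and contains $P(S)$ for each finite $S\subseteq X^\perp$. Also $S^\perp=P(S)^\perp$. If cliques have size at most $n$, then at most $n$ nontrivial elements are pairwise orthogonal.

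An element $g$ is *irreducible* if $P(g)$ has irreducible type. The join decomposition of the type of $P(g)$ expresses any $g$ uniquely as a product of pairwise orthogonal irreducible *components* $g_i$. If $X,Y$ are orthogonal subgroups, an irreducible element of $X\times Y$ lies in $X$ or in $Y$.

Since $C(g)$ normalizes $P(g)$, we have $C(g)=\bigcap C(g_i)$. Thus every centralizer contains the components of its elements.

If $g$ is irreducible and lies in no vertex subgroup, then $C_{P(g)}(g)$ is infinite cyclic [B]. Every nontrivial $h$ in this cyclic group has $P(h)=P(g)$, since $g\in P(h)\times P(h)^\perp$ and $g\not\perp h$.

A *block* is one of the following:

- such a cyclic group;
- a vertex subgroup that is not D-like;
- a maximal abelian subgroup of a D-like vertex subgroup, that is, its subgroup $T$ or a subgroup of order 2.

Each irreducible element $g$ lies in exactly one block $E$, and
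$$P(g)=P(E),\qquad C(g)=C_E(g)\times E^\perp .$$
So irreducible elements in different blocks commute exactly when they are orthogonal. For a block or vertex subgroup $E$, put
$$\operatorname{St}(E)=E\times E^\perp,\qquad U_E=Z(E^\perp),\qquad M_E=E\times U_E .$$

For any subgroup $M$, put $N_M=M\,C(M)$. Call $g\in M$ *tight* if $C(g)\le N_M$. Let $U(M)$ be the set of products of at most $n$ non-tight elements of $Z(M)$, including the empty product.

**Lemma 1.** *Assume (H1). Distinct vertex subgroups $A$ have distinct groups $\operatorname{St}(A)$. If $E$ is a block or vertex subgroup, every irreducible $z\in U_E$ satisfies $C(z)\supsetneq\operatorname{St}(E)$. Moreover, $N_{M_E}=\operatorname{St}(E)$ and $U(M_E)=U_E$.*

*Proof.* If $A\ne B$ and $\operatorname{St}(A)=\operatorname{St}(B)$, then $B\le A^\perp$. Their types are then distinct vertices with the same star, contrary to (H1).

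The group $U_E$ is the product of the centres of at most $n$ vertex subgroups $B$, corresponding to the cone vertices of the type of $E^\perp$. For $1\neq z\in Z(B)$,
$$C(z)=\operatorname{St}(B)\supseteq P(E)\times E^\perp\supseteq\operatorname{St}(E).$$
Equality would make $E=P(E)$ a vertex subgroup, contradicting the first assertion.

Finally, $C(M_E)=Z(E)\times E^\perp$, so $N_{M_E}=\operatorname{St}(E)$. Elements of $M_E\setminus U_E$ have a component in $E$, so they are tight. Elements of $U_E$ have at most $n$ components, all non-tight. ∎

We also record a small observation.

**(∗)** *If $\Lambda$ is irreducible, $|\Lambda|\ge2$, and $G_\Lambda$ has a cyclic subgroup of index at most 2, then $\Lambda$ is a dihedral pair.*

Indeed, each vertex has a non-neighbour, so each vertex group has order 2. The abelianization $\bigoplus_\Lambda\mathbb Z/2$ is 2-generated, so $|\Lambda|=2$.

## 3. Visible groups

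The next two lemmas are a form of Merzlyakov's argument [M], as developed in [Sa, DL, CGN, AF]. We prove the version we need, which keeps track of inequations.

Write $\varphi(z,x)$ as a finite disjunction of existentially quantified systems. By adding variables, we may assume that each system consists of at most $r$ equations $uu'=u''$ and some inequations $u\ne1$, where $u,u',u''$ are variables.

Let a group $K$ act on a simplicial tree with base vertex $o$, and write $[g]=[o,go]$. Fix tuples $c,a$ in $K$. A nondegenerate segment $J\subseteq[a_i]$ is *unique* if no translate of $J$ lies in any $[c_j]$, and $gJ\subseteq[a_j]$ implies $g=1$ and $j=i$.

**Lemma 2.** *Suppose each $[a_i]$ contains $12r+2$ consecutive unique segments. If $K\models\varphi(c,a)$, then $K*F(x)\models\varphi(c,x)$.*

*Proof.* Fix a solution of one of the systems. Each equation $gh=k$ gives a geodesic triangle with vertices $o,go,ko$ and a centre $q$. Pair the unique segments of $[a_i]$ into $6r+1$ *markers*, each consisting of two adjacent *halves*.

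Consider one side of one triangle. At most two markers of $[a_i]$ have a translate that lies in this side and contains $q$. Otherwise, two such translates $gJ,g'J'$ of different markers would each have a half on the same side of $q$. Suppose $g'J'$ reaches at least as far in that direction. Then it contains a half of $gJ$. Uniqueness gives $g=g'$, which is impossible because $J,J'$ have disjoint interiors.

There are at most $3r$ sides. So we can choose a marker $J_i\subseteq[a_i]$ with no translate that lies in a side and contains the corresponding centre. Orient $J_i$ away from $o$.

An *occurrence* in an oriented segment $I$ is a pair $(g,i)$ with $gJ_i\subseteq I$. By uniqueness, distinct occurrences are not nested, so they form a finite sequence along $I$. Let $W(I)\in K*F(t)$ be the ordered product of the elements $gt_i^{\pm1}g^{-1}$, with sign $+$ when the orientations agree. Then $W(gI)=gW(I)g^{-1}$, and reversing $I$ inverts $W(I)$.

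On each side $[p,p']$ of a triangle with centre $q$, we have $W[p,p']=W[p,q]\,W[q,p']$. Hence $W[o,go]\,W[go,ko]=W[o,ko]$. Therefore the map $f(g)=W[o,go]\,g$ satisfies $f(g)f(h)=f(k)$ for each of our equations. It preserves the inequations, since killing $t$ sends $f(g)$ to $g$.

Finally, $f(c_j)=c_j$ and $f(a_i)=t_ia_i$. Put $x_i=t_ia_i$. Then $K*F(t)=K*F(x)$, and we have the required solution. ∎

Let $s=3(12r+2)+1$. Choose distinct positive multiples $k_{ij}$ of 20, and put
$$w_i(h,b)=h^{k_{i1}}b\,h^{k_{i2}}b\cdots b\,h^{k_{is}}\qquad(1\le i\le|x|).$$
The tuple of words $w$ depends only on $\varphi$.

**Lemma 3.** *Let $h\in K$ be hyperbolic, with translation length $\tau$ and axis $L\ni o$. Suppose that:*

- *no nontrivial element fixes $L$ pointwise;*
- *distinct translates of $L$ overlap in length at most $\tau$;*
- *$bL\ne L$, and $b$ and all $c_j$ move $o$ by at most $\tau$.*

*Then $K\models\varphi(c,w(h,b))$ implies $K*F(x)\models\varphi(c,x)$.*

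*Proof.* Put $a_i=w_i(h,b)$. The word $w_i$ gives a path from $o$ to $a_io$. It consists of segments $S_j$ of length $k_{ij}\tau$ on translates $L_j$ of $L$, joined by segments of length at most $\tau$. We have $L_j\ne L_{j+1}$.

The projection of $L_{j+1}$ to $L_j$ has diameter at most $\tau$, so it lies within $2\tau$ of the end of $S_j$. Similarly, the projection of $L_{j-1}$ lies within $2\tau$ of its start. Remove length $3\tau$ from both ends of $S_j$ to obtain $S'_j$. Joining consecutive $S'_j$ by geodesics creates no backtracking. Thus $[a_i]$ consists of the $S'_j$, in order, and gaps of length at most $7\tau$.

The *run* $R_j=L_j\cap[a_i]$ contains $S'_j$ and meets each neighbouring $S'_{j\pm1}$ in length at most $\tau$. Hence
$$(k_{ij}-6)\tau\le|R_j|\le(k_{ij}+10)\tau .$$
Any other translate of $L$ meets $[a_i]$ in length at most $9\tau$. So an intersection of length greater than $9\tau$ between a translate of $L$ and some $[a_i]$ is a run, and its length determines $(i,j)$.

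Cut $[a_i]$ at the midpoints of $S'_1,S'_4,S'_7,\dots,S'_s$. Each of the $12r+2$ segments $J$ between consecutive cuts contains two runs $R_j,R_{j+1}$ in its interior. Suppose $gJ\subseteq[a_{i'}]$. Then $gR_j=gL_j\cap[a_{i'}]$, so $i'=i$ and $gR_j=R_j$. Likewise $gR_{j+1}=R_{j+1}$.

Thus $g$ fixes the two distinct midpoints of these runs, and so fixes $J$ pointwise. It preserves $L_j$, so it fixes $L_j$ pointwise, and $g=1$. Since $|J|>\tau$, no translate of $J$ lies in any $[c_j]$. So $J$ is unique, and Lemma 2 applies. ∎

The overlap hypothesis is checked as follows.

**(∗∗)** *Let $h_0$ have axis $L$ and translation length $\tau_0$. If no nontrivial element fixes a segment of $L$ of length $D$, then distinct translates of $L$ overlap in length less than $D+\tau_0$.*

Indeed, if $L\cap gL$ is at least that long, then $h_0^{-1}gh_0^{\pm1}g^{-1}$ fixes such a segment for a suitable sign. This element is then trivial, so $gL=L$.

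### Proof of Theorem B

**(1)** Suppose $\psi(c,x)$ defines $A$ in every $A*H$. Taking the second factor to be trivial, and then to be $H*\langle x\rangle$, shows that $A$ is $\psi$-visible.

Conversely, let $c$ witness that $A$ is $\varphi$-visible. If $|A|\le2$, list its elements. Otherwise choose distinct $d,e\in A\setminus\{1\}$. We claim that
$$\varphi\bigl(c,\ w((d\,y\,d\,y^{-1})^2,e)\bigr)\tag{1}$$
defines $A$ in $A*H$, as a formula in $y$. It holds for $y\in A$, because $\varphi$ is existential.

Suppose $y\notin A$. In the Bass–Serre tree of $A*H$, let $o$ be the vertex fixed by $A$. Edge stabilizers are trivial, so $h_0=dydy^{-1}$ is hyperbolic. Its axis $L$ passes through $o$ along edges $\varepsilon,d\varepsilon$, where $\varepsilon$ points towards $yo$. Since $e\varepsilon$ is neither of these, $eL\ne L$.

By (∗∗) with $D=1$, Lemma 3 applies to $h=h_0^2$ and $b=e$. So (1) would imply $A*H*F(x)\models\varphi(c,x)$, which is false.

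**(2)** It suffices to find a formula $\varphi^\sharp(z)$ that holds of $c$ in $A$ exactly when $A*H*F(x)\models\varphi(c,x)$ for some $H$. The required sentence is then
$$\exists z\,\bigl(\neg\varphi^\sharp(z)\wedge\forall x\,\varphi(z,x)\bigr).$$

Consider a solution in $A*B$, where $B=H*F(x)$. For each equation $gh=k$, the normal forms can be written
$$g=p\,s_1\,q,\qquad h=q^{-1}s_2\,p',\qquad k=p\,s_3\,p'.$$
Here $s_1,s_2,s_3$ are either all empty, or are letters of one factor with $s_1s_2=s_3$. Let $D\subseteq A$ consist of $1$, the entries of $c$, all those $s_i$ that lie in $A$, and their inverses. Then $|D|\le1+2|z|+6r$.

Suppose $\iota:D\to A'$ is an injection into a group and preserves all relations $dd'=d''$ within $D$. In the normal forms of the solution, replace each letter $d\in D$ by $\iota(d)$. This gives reduced words in $A'*A*B$ satisfying the same equations and inequations. Hence $A'*(A*H)*F(x)\models\varphi(\iota c,x)$.

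As $A,c,H$ and the solution vary, only finitely many partial multiplication tables $(D,c)$ arise. Let $\varphi^\sharp(z)$ say that one of them embeds with $c\mapsto z$.

**(3)** By quantifier reduction ([CGN]; see [CKN, §4.2]), a non-generic almost positive sentence implies a non-generic one with the same $w_i$ and with $\psi(z)=\forall x\exists y\,\Sigma(z,x,y)=1$. Let $c\in A$ witness it, and let $\varphi$ be $\exists y\,\Sigma=1$.

A solution in $(A*H)*F(x)$ uses finitely many elements $u\in A*H$ and finitely many true relations $\Pi(u,c)=1$. It is therefore a formal solution modulo $\Pi$. Non-genericity gives $w_i(c)=1$ for some $i$, a contradiction.

A mixed identity is a nontrivial word $m(c,x)\in A*F(x)$ that vanishes on $A$. Take $\varphi$ to be $m=1$. In a direct product, use $[xc_1x^{-1},c_2]$ with $c_1,c_2\neq1$ in different factors.

Finally, suppose an abelian subgroup $Q\le A$ meets each of its conjugates nontrivially, as in every Baumslag–Solitar group. Choose $1\ne c\in Q$ and use
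$$\exists y\,\bigl(y\ne1\wedge[y,c]=1\wedge[y,xcx^{-1}]=1\bigr),$$
a variant of a formula suggested in [CKN, §11]. It holds for all $x\in A$. In $A*H*\langle x\rangle$, the two centralizers intersect trivially. ∎

### Subgroups that are not visible

The first half of the next proof is in the spirit of [MO].

**Lemma 4.** *Let $K\le G$ contain a finite set $S$ such that $P(S)$ has irreducible type with at least two vertices, and $K\cap S^\perp=1$. Then $K$ is cyclic, infinite dihedral, or not visible.*

*Proof.* Conjugate so that $P(S)=G_\Lambda$, and choose $v\in\Lambda$. Consider the Bass–Serre tree of
$$G=G_{\operatorname{st}v}*_{G_{\operatorname{lk}v}}G_{V\setminus\{v\}}.$$
Label the vertex $gG_{\operatorname{st}v}$ by $A=gG_vg^{-1}$. Every edge at that vertex has stabilizer $A^\perp$.

The $G_\Lambda$-translates of the base edge form a subtree. Its vertex stabilizers in $G_\Lambda$ are proper parabolic subgroups of $G_\Lambda$. So the finitely generated group $\langle S\rangle$ fixes no vertex of this subtree, and contains a hyperbolic element $h_0$, with axis $L$.

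Let $Q\le G_\Lambda$ be the smallest parabolic subgroup containing the labels on $L$. Since $\Lambda$ is finite, finitely many labels determine $Q$. Since $h_0$ normalizes $Q$, the labels on any sufficiently long segment of $L$ determine $Q$. Choose $h_0$ so that the type of $Q$ is as large as possible.

For $g\in S$, large $k$ and a suitable sign, $h_0^k\,gh_0^{\pm k}g^{-1}$ is hyperbolic, and its axis contains long segments of both $L$ and $gL$. (Choose the sign so that the directions agree on any overlap.) Maximality gives $gQg^{-1}=Q$. Thus $G_\Lambda=P(S)\le Q\times Q^\perp$, and irreducibility gives $Q=G_\Lambda$.

An element of $K$ fixing a sufficiently long segment of $L$ therefore lies in $K\cap Q^\perp=1$. If $K$ preserves $L$, it is cyclic or infinite dihedral.

Otherwise choose $b\in K$ with $bL\ne L$. For any $\varphi$ and $c$, (∗∗) shows that Lemma 3 applies to a high power of $h_0$. So $K\models\forall x\,\varphi(c,x)$ implies $K*F(x)\models\varphi(c,x)$, and $K$ is not visible. ∎

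**Corollary 5.** *If $\Lambda$ is irreducible, has finite clique number and at least two vertices, and is not a dihedral pair, then $G_\Lambda$ is not visible.*

*Proof.* Choose a finite irreducible subset of $\Lambda$ with at least two vertices that contains a maximal clique of $\Lambda$. Let $S$ consist of one nontrivial element from each of its vertex groups. Apply Lemma 4 and (∗). ∎

## 4. Defining one vertex group with parameters

Call a nonabelian block *hidden* if its type is a dominated vertex and it is not $\Phi$-visible. Under (H2), no block is hidden.

**Proposition 6.** *Assume (H1). There is a finite list $\mathcal L$ of formulas, depending only on $n$ and $\Phi$, with the following property. For every nonabelian block $A$ that is not hidden, $M_A$ is defined with parameters by a formula in $\mathcal L$.*

*Proof.* We may assume $A=G_v$. Choose $s_u\in G_u\setminus\{1\}$ for each $u$. For distinct non-adjacent vertices $p,q$,
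$$C(s_p,s_q)=G_{\operatorname{lk}p\cap\operatorname{lk}q}.$$

Let $\Lambda=\operatorname{lk}v$, and let $K$ be its clique of cone vertices. Take a maximal clique of $\Lambda\setminus K$, and add a non-neighbour in $\Lambda$ of each of its vertices. The resulting set $\Sigma$ has at most $2n$ elements, and
$$X:=C(\{s_u:u\in\Sigma\})=G_{\operatorname{lk}\Sigma},\qquad \operatorname{lk}\Sigma\cap\Lambda=K.$$

For $k\in K$ we have $\operatorname{st}v\subsetneq\operatorname{st}k$. Choose $u_k\in\operatorname{st}k\setminus\operatorname{st}v$. Then $X\cap C(s_v,s_{u_k})$ lies between $G_k$ and $G_K$, so $G_K$ is the product of these subgroups. Consequently, both $U_A=Z(G_K)$ and
$$R:=X\cap C(G_K)=U_A\times G_\Delta,\qquad\Delta=\operatorname{lk}(\Sigma\cup K),$$
are defined by formulas of length bounded in terms of $n$.

The set $\Delta$ contains $v$ and is disjoint from $\Lambda$. Hence $R/U_A\cong A*H$ for some $H$. If $A$ is $\Phi$-visible, formula (1), interpreted in $R/U_A$, defines $M_A$.

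If $v$ is undominated, we claim that
$$M_A=\{x\in R:\ yxy^{-1}\in R\text{ for all }y\in C(s_v)\}.$$
The inclusion $\subseteq$ holds because $C(s_v)$ normalizes $M_A$. For the converse, it suffices to consider $x\in G_\Delta$. If $y\in G_{\Lambda\setminus K}$, then $yxy^{-1}\in G_{K\cup\Delta}$. Retracting to this subgroup gives $yxy^{-1}=x$. Since $x$ also commutes with $G_K$,
$$x\in C(G_\Lambda)\cap G_\Delta\le G_{\operatorname{lk}\Lambda}=G_v.\qquad∎$$

## 5. Recognizing the vertex groups

In this section assume $|V|\ge2$, (H1) and (H3). We do not assume (H2).

Call a nonabelian subgroup $M\ne G$ a *candidate* if:

- **(C1)** $Z(C(M))\le M$, and every noncentral element of $M$ is tight;
- **(C2)** $U(M)$ is a subgroup, and $M/U(M)$ satisfies $\theta$ and is not D-like;
- **(C3)** either $M=C(C(M))$, or $M/U(M)$ is $\Phi$-visible.

By Theorem B(2), these are first-order conditions on the parameters of a definable subgroup.

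If $A$ is a nonabelian block that is not hidden, then $M_A$ is a candidate. Lemma 1 and its proof, with (H3), give (C1) and (C2). If the type of $A$ is undominated, then $C(C(M_A))\le C(A^\perp)=M_A$; otherwise $A$ is $\Phi$-visible. This gives (C3). Finally, $M_A=G$ would force $\Gamma$ to be complete, contrary to (H1).

**Proposition 7.** *For every candidate $M$, there is a nonabelian block $A$ with $M\le M_A$ and $N_M\le\operatorname{St}(A)$.*

*Proof.* Write $N=N_M$ and $U=U(M)$.

**Step 1: $M$ contains the components of its elements.** A component of $m\in M$ lies in $C(C(M))$. It also lies in $N$: it belongs to $C(M)$ if $m$ is central, and to $C(m)\le N$ otherwise. By (C1),
$$N\cap C(C(M))=M\,Z(C(M))=M.$$

Components of non-tight elements are non-tight. So $U$ is generated by the non-tight irreducible elements of $M$, all of which are central.

Partition the noncentral irreducible elements of $M$ into *classes*, the connected components of the relation $\not\perp$. There are between 1 and $n$ classes. Call a class *singular* if it lies in a vertex subgroup. Let $X_1,\dots,X_k$ be the nonsingular classes, and put $M_i=\langle X_i\rangle$. Steps 2–5 show that $k=0$.

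**Step 2: $C(M)\le M_i^\perp$ and $N=M_i\times M_i^\perp$.** The class $X_i$ lies in no block. Such a block would be cyclic, and the elements of $X_i$ would then be central in $M$. By connectedness, each $x\in X_i$ is therefore non-orthogonal to some $y\in X_i$ in another block.

An irreducible element of $C(M)$ commutes with $y$, so it is not in the block of $x$. Since it commutes with $x$, it is orthogonal to $x$. This proves $C(M)\le M_i^\perp$.

Every irreducible element of $M$ outside $X_i$ now lies in $M_i^\perp$, so $N\le M_i\times M_i^\perp$. Conversely, $M_i^\perp\le C(x)\le N$ for $x\in X_i$.

**Step 3: $P(S)\le M_i$ for every finite $S\subseteq M_i$.** Since $P(S)$ is orthogonal to $M_i^\perp$, it suffices by Step 2 to show that $P(S)\le N$.

If $M=C(C(M))$, this holds because $P(S)$ commutes with $C(M)$. If $M$ has a tight irreducible element $y\notin X_i$, it holds because $P(S)\le C(y)\le N$.

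In the remaining case, $M=M_i\times U$. Then $M_i\cong M/U$ is nonabelian, visible and not D-like. Choose a finite $S_0\subseteq X_i$ that is connected under $\not\perp$, lies in no vertex subgroup, and contains a maximal pairwise orthogonal subset of $X_i$. Then $P(S_0)$ has irreducible type with at least two vertices.

A component of an element of $M_i\cap S_0^\perp$ lies in $M$ and is orthogonal to $M_i^\perp$. It would therefore lie in $X_i$, contrary to maximality. So $M_i\cap S_0^\perp=1$, contradicting Lemma 4. The remaining case does not occur.

**Step 4: $M_i$ is parabolic, and its type $\Lambda_i$ is an irreducible module with at least two vertices.** By Step 3 we may conjugate so that $G_v\le M_i$ for some $v$. Put $\Lambda_i=\{u:G_u\le M_i\}$.

For $u\in\Lambda_i$, nontrivial elements of $G_u$ are noncentral by Step 2, hence tight. So $G_{\operatorname{lk}u}\le N$. By Steps 2 and 3, each neighbour of $u$ lies in $\Lambda_i$ or in $\operatorname{lk}\Lambda_i$. Thus $\Lambda_i$ is a module, and $G_{\operatorname{st}v}$ normalizes both $M_i$ and $G_{\Lambda_i}$.

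Let $m\in M_i$ and $1\neq a\in G_v$. The subgroup $P(\{a,m\})\le M_i$ contains $G_v$. By the facts in §2, it equals $gG_\Delta g^{-1}$ for some $\Delta$ and some $g\in G_{\operatorname{st}v}$. Hence $\Delta\subseteq\Lambda_i$ and $m\in G_{\Lambda_i}$. So $M_i=G_{\Lambda_i}$. Since $X_i$ is connected and nonsingular, $\Lambda_i$ is irreducible and has at least two vertices.

**Step 5: $k=0$.** Suppose $k\ge1$. By Steps 2 and 4, $N$ is parabolic, and its type $\Pi$ equals $\Lambda_i\cup\operatorname{lk}\Lambda_i$ for every $i$. It follows that the join $\Lambda=\bigcup\Lambda_i$ is a module without cone vertices, and $M_1\times\dots\times M_k\cong G_\Lambda$. If $\Lambda=V$, each $M_i$ is normal in $G$ and $M=G$. So $\Lambda\ne V$.

If every tight irreducible element of $M$ lies in some $X_i$, then $M=M_1\times\dots\times M_k\times U$. Thus $M/U\cong G_\Lambda$, contradicting (C2) and (H3).

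Otherwise, let $y$ be a tight irreducible element outside all $X_i$, and put $A=P(y)$. Then $A\le M_1^\perp\le N$ and $A^\perp\le C(y)\le N$. Moreover, $A$ is a vertex subgroup: either $y$ belongs to a singular class, or $y$ is central in $N$ and hence in $P(y)$.

The group $N$ is generated by elements that lie in $A$ or commute with $y$. Hence $N=\operatorname{St}(A)$. By Lemma 1, $A$ does not depend on $y$.

Non-tight irreducible elements of $M$ cannot lie in $A$, so they lie in $A^\perp$. Therefore
$$M=M_1\times\dots\times M_k\times(M\cap A)\times U.$$
The type $v$ of $A$ lies in $\operatorname{lk}\Lambda$ and has star $\Pi$, so $\Lambda\cup\{v\}$ is a module. Thus $M/U$ is isomorphic to a module group, again contradicting (H3).

**Step 6: conclusion.** Every class lies in a vertex subgroup $A$, and $A^\perp\le N\le\operatorname{St}(A)$. Two classes would give orthogonal vertex subgroups $A,A'$ with $\operatorname{St}(A)=N=\operatorname{St}(A')$, contrary to Lemma 1. So there is just one class.

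An irreducible element of $M$ outside $A$ lies in $A^\perp$ and is central in $N$. It therefore lies in $U_A$, and $M\le M_A$. Also $U_A\le Z(C(M))\le M$. Hence $M=(M\cap A)\times U_A$, with $M\cap A$ nonabelian.

Suppose $A=T\rtimes\mathbb Z/2$ is D-like. Then $M\cap A$ has trivial centralizer in $A$, so $N=(M\cap A)\times A^\perp$. A nontrivial $t\in M\cap T$ is tight, so $T\le N$. This gives $M=M_A$ and $M/U\cong A$, contrary to (C2). Thus $A$ is a block. ∎

We now add the abelian blocks. "Uniformly" means by formulas without parameters that depend only on $n,\Phi,\theta,\zeta$.

**Proposition 8.** *There are a uniformly definable, conjugation-invariant family $\mathcal M$ of subgroups and an equivariant map $\pi$ from $\mathcal M$ to the set of blocks such that:*

1. *$\pi^{-1}(E)=\{M_E\}$ whenever $E$ is not hidden;*
2. *if $\pi M\ne\pi M'$, then $M,M'$ commute if and only if $\pi M\perp\pi M'$.*

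*Proof.* Let $\mathcal M_0$ consist of the maximal members of the family of candidates defined by formulas in $\mathcal L$. If $A,B$ are nonabelian blocks and $M_A\le M_B$, then $1\ne[A,A]\le B$, so $A=B$. By Propositions 6 and 7, $\mathcal M_0$ contains $M_A$ for every nonabelian block $A$ that is not hidden. Each other member lies in $M_A$ for a hidden block $A$.

Call $g\ne1$ *pure* if:

- $g$ is not a product of at most $n$ elements whose centralizers strictly contain $C(g)$;
- $g$ is not a tight element of any member of $\mathcal M_0$.

Put $\mathcal M=\mathcal M_0\cup\{Z(C(g)):g\text{ pure}\}$.

If $g$ is pure, then $C(g)=C(e)$ for one of its components $e$. Let $E$ be the block of $e$. Then
$$Z(C(g))=Z(C_E(e))\times U_E\le M_E,$$
with equality if $E$ is abelian. If $E$ is nonabelian, it must be hidden, since $g$ is a tight element of $M_E$.

Conversely, let $e\ne1$ lie in an abelian block $E$. An element with strictly larger centralizer lies in $Z(C(e))=M_E$, and hence in the subgroup $U_E$, which does not contain $e$. If $e\in M\in\mathcal M_0$ and $A$ is given by Proposition 7, then $e\in U_A$. Lemma 1 gives $C(e)\supsetneq\operatorname{St}(A)\supseteq N_M$. So $e$ is pure.

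For each $M\in\mathcal M$ we have found a block $E$ with $M\le M_E$ and $M\not\le U_E$. This block is unique. Indeed, if $E'$ were another, some nontrivial element of $E$ would lie in $U_{E'}$, giving $\operatorname{St}(E)\supsetneq\operatorname{St}(E')$; the reverse strict inclusion would hold by symmetry. Put $\pi M=E$. This proves (1).

For (2), write $E=\pi M$ and $E'=\pi M'$. If $M,M'$ commute, so do the components of their elements, and hence $E\perp E'$. Conversely, if $E\perp E'$, then $M_{E'}$ commutes with $E$. So it lies in $\operatorname{St}(E)$ and also commutes with $U_E$. ∎

## 6. Proof of Theorem C

Under (H2), $\pi$ is a bijection. We have therefore uniformly interpreted the set of blocks, orthogonality, the conjugation action, and the groups $E\cong M_E/U(M_E)$. The relation $E^\perp\le E'^\perp$ is also definable, since $E^\perp$ is generated by the blocks it contains.

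**Solid vertices.** Call a Z-like block $E$ *weak* if $E^\perp\le E'^\perp$ for some block $E'\ne E$. A Z-like block that is not a vertex subgroup is weak: take another block in $P(E)$. A Z-like vertex group $G_v$ is weak exactly when $G_{\operatorname{lk}\operatorname{lk}v}\ne G_v$, that is, when $v$ is dominated.

A D-like vertex group has exactly two conjugacy classes of involutions. They remain distinct in $G$, because the vertex group is a retract. Thus the conjugacy classes of blocks that are not weak are exactly the solid vertices, with the correct labels.

**Free vertices.** Call a Z-like block $E$ *free* if it has a conjugate $E'\ne E$ with $E'^\perp=E^\perp$. We claim that the types of $E^\perp$, for $E$ free, are exactly the links of wide sets.

Let $\Lambda$ be wide. Multiply one nontrivial element from each $G_v$, $v\in\Lambda$. The retractions to the $G_v$ show that the product has parabolic closure $G_\Lambda$. Its cyclic block $E$ is self-centralizing in $G_\Lambda$. If $E$ were normal there, it would have index at most 2, contrary to (∗). So $E$ is free, and $E^\perp=G_{\operatorname{lk}\Lambda}$.

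Conversely, let $E$ be free, with $P(E)=G_\Lambda$, and suppose $\Lambda$ is not wide. Then $E$ is normal in $G_{\Lambda\cup\operatorname{lk}\Lambda}$, but is not normal in the normalizer of $E^\perp$. So there is $u\in\operatorname{lk}\operatorname{lk}\Lambda\setminus\Lambda$. The set $\Lambda\cup\{u\}$ is wide and has the same link as $\Lambda$. This proves the claim.

The free vertices are therefore the free blocks modulo the definable relation "$E^\perp$ and $E'^\perp$ are conjugate".

**Edges.** Blocks whose parabolic closures have types $\Lambda,\Lambda'$ have orthogonal conjugates exactly when $\Lambda'\subseteq\operatorname{lk}\Lambda$. This defines adjacency.

For each sentence $\chi$, the set of solid vertices whose label satisfies $\chi$ is uniformly definable. Add all these sets, and the set of free vertices, as unary predicates. Elementarily equivalent groups then have elementarily equivalent skeletons in this language. Finite elementarily equivalent structures are isomorphic, which gives the last assertion. ∎

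## 7. Proof of Theorem A

Let $n$ bound the numbers of vertices of both graphs. Take $\Phi=\varnothing$ and let $\theta$ be a tautology. Primeness gives (H1) and (H3). It also implies that $\Gamma$ is connected and that distinct vertices have distinct links.

In this section we declare that no group is D-like, so every vertex subgroup is a block. Propositions 6–8 remain valid. Their proofs used that $D_\infty$ is D-like only when a candidate had $M\ne C(C(M))$ (Step 3), or when there was a proper module with at least two vertices (Step 5). Neither case can occur now.

The family $\mathcal M$ may contain unwanted members over hidden blocks. We remove them using Gallai's forcing relation on edges [Ga].

Make $\mathcal M$ a graph by joining distinct commuting members. Call an edge $\{M,M'\}$ *outer* if $\pi M\ne\pi M'$, or equivalently $\pi M\perp\pi M'$.

For undominated $v$, put $r(v)=M_{G_v}$. If $\operatorname{lk}v\subseteq\operatorname{lk}u$ with $u\neq v$, choose nontrivial $a\in G_v$ and $b\in G_u$. Put $r(v)=M_E$, where $E$ is the cyclic block of $ab$. In both cases,
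$$(\pi r(v))^\perp=G_{\operatorname{lk}v},$$
and $r(v)$ is the only member over its block. Therefore $r$ embeds $\Gamma$ as an induced subgraph of $\mathcal M$. The members of $r(V)$ have no common neighbour, since $\bigcap_vG_{\operatorname{lk}v}=1$.

A *move* replaces an edge $\{M,M'\}$ by an edge $\{M,M''\}$, where $M''$ is not adjacent to $M'$.

**Claim 1.** *An edge is outer if and only if the endpoints of the edges reachable from it in at most $n^2+2$ moves have no common neighbour.*

Suppose both endpoints lie over one block. This block is hidden, and we may assume it is $G_v$. By Proposition 8(2), every move keeps both endpoints over $G_v$. For $u\in\operatorname{lk}v$, the member $r(u)$ is then a common neighbour.

Now let $\{M,M'\}$ be outer. Conjugate so that $P(\pi M)=G_\Lambda$ and $P(\pi M')=G_{\Lambda'}$. Choose $v\in\Lambda$ and $v'\in\Lambda'$. There are moves, possibly trivial,
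$$\{M,M'\}\longrightarrow\{r(v),M'\}\longrightarrow\{r(v),r(v')\}.$$
Consider the edges reachable from $\{v,v'\}$ by moves within $\Gamma$. They form a connected graph, and each is reached in at most $n^2$ moves. If a vertex outside their span is adjacent to one end of such an edge, it is adjacent to the other, since otherwise a further move would reach it. So their span is a module, and equals $V$ by primeness. As $r(V)$ has no common neighbour, the claim follows.

Thus outer edges are uniformly definable. Let $O(M)$ be the set of members joined to $M$ by an outer edge.

**Claim 2.** *A member $M$ equals $M_A$, for a vertex subgroup $A$ of undominated type, if and only if no $M'\ne M$ satisfies $O(M)\subseteq O(M')$.*

Suppose $M=M_{G_v}$ with $v$ undominated, and $O(M)\subseteq O(M')$. Then $r(u)\in O(M')$ for all $u\in\operatorname{lk}v$. Hence $\pi M'\le G_{\operatorname{lk}\operatorname{lk}v}=G_v$, so $M'=M$.

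If $\pi M=G_v$ with $v$ dominated, take $M'=r(v)$. If $P(\pi M)=G_\Lambda$ with $|\Lambda|\ge2$, take any $M'=r(v)\ne M$ with $v\in\Lambda$. In both cases $O(M)\subseteq O(M')$. Up to conjugacy these are all the cases, so the claim holds.

The family in Claim 2 is therefore uniformly definable. Its conjugacy classes are the undominated vertices. Two are adjacent exactly when they have adjacent representatives, and the vertex group is $M/U(M)$. The last paragraph of §6 now completes the proof. ∎

## 8. Consequences and limits

**Proof of Corollary D.** Choose a finite $\Phi$ for which all vertex groups of both products are $\Phi$-visible, and let $\theta$ express $\Phi$-visibility. Two vertices with equal stars would form a module that is a join, so (H1) holds. Every module group is $G_\Lambda$ with $\Lambda$ irreducible and not a dihedral pair. Corollary 5 gives (H3), and Theorem C applies. ∎

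The restriction on modules is a normalization. Given a finite graph product of visible groups, repeatedly collapse modules that are joins. The new vertex groups are direct products, so they remain visible. The process ends with a single vertex or with a graph as in Corollary D.

**Recovering the theorem of [CKN].** Assume (I) or (II), with finite clique number and finitely many sentences, and let $\theta$ be their disjunction. The conditions on modules give (H1). Theorem B(3) gives (H2), since positive sentences false in $F_2$ are special cases of non-generic almost positive ones. By Corollary 5, $\theta$ fails in the group of every irreducible factor other than a vertex or a dihedral pair.

Under (I), every module group surjects onto such a factor, and positive sentences pass to quotients. Under (II), every module group is a direct product of such factors. A simple almost positive sentence true in the product would hold in a factor where its single inequation survives. So (H3) holds in both cases. The same arguments show that $G\models\theta$ exactly when $|V|=1$, which handles that case.

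For finite graphs, the skeleton determines the core as follows. Merge pairs of solid $\mathbb Z/2$-vertices with the same neighbours into $D_\infty$-vertices. Replace each free vertex by sufficiently many pairwise non-adjacent $\mathbb Z$-vertices. Up to elementary equivalence of labels, the result is $\Gamma$ with extra vertices added. Each extra vertex has link $\bigcap_{u\in\Lambda}\operatorname{st}u$ for a wide $\Lambda$. It is thus redundant in the sense of [CKN], and adding it does not change the core.

**Remark 1.** The word "simple" cannot just be deleted from (II). The group $(\mathbb Z/3*\mathbb Z/3)^2$ is a graph product both over a square and over a single vertex. Both graphs satisfy the module condition of (II). All the vertex groups satisfy the non-generic sentence
$$\exists z_1,z_2\,\bigl(z_1\ne1\wedge z_2\ne1\wedge\forall x\,[xz_1x^{-1},z_2]=1\bigr).$$
So the uniform version of [CKN, Question 11.1] has a negative answer as posed. Corollary D gives a corrected positive statement.

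**Remark 2.** Hypothesis (H2) cannot be omitted. If $S$ is the closed orientable surface group of genus 2, then $S*S\equiv\mathbb Z*\mathbb Z$ by [S1]. Both satisfy (H1) and (H3) with $\theta$ a tautology, but their skeletons have three vertices and one vertex respectively.

**Remark 3.** The skeleton is strictly finer than the core. A square, and a square with an added isolated vertex, have the same core when all labels are $\mathbb Z$, because the four stars of the square have empty intersection. Their skeletons are an edge, and an edge with an isolated vertex. Indeed $F_2\times F_2\not\equiv(F_2\times F_2)*\mathbb Z$, since only the first group is visible. So Conjecture 1.1 of [CKN], that the core classifies right-angled Artin groups up to elementary equivalence, fails as stated. Whether the skeleton classifies them is left open.
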